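\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\operatorname{\overline{conv}}}
\newcommand{\dist}{\operatorname{dist}}

\title[Coefficient Quantization and $c_0$]{Coefficient Quantization and Containment of $c_0$: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dilworth, Odell, Schlumprecht and Zs\'ak proved that a separable Banach space admits a fundamental and total normalized minimal system with the \textit{coefficient quantization property} exactly when it contains $c_0$. We give a short proof of their theorem, including its version for bases and the subsequence dichotomy behind it. A rank argument and one Hahn--Banach separation replace the subsequence theorems of Elton and Rosenthal used in the original proof.
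\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $(e_i)$ be a normalized sequence in a Banach space $X$. Suppose that we must round the coefficients of a finite sum $\sum_{i\in E}a_ie_i$ to integers, not necessarily the nearest ones, without bringing in indices from outside $E$. If the norm of the error can always be kept below a fixed constant, then $(e_i)$ is said to have the \textit{Coefficient Quantization Property} (CQP). The unit vector basis of $c_0$ has it, since each coefficient can be rounded separately. So does the summing basis, since each rounding error can be carried over to the next coefficient. Dilworth, Odell, Schlumprecht and Zs\'ak \cite{DOSZ} introduced the CQP and showed that the presence of $c_0$ in these examples is unavoidable.

\begin{maintheorem}[\cite{DOSZ}]
For a separable infinite-dimensional Banach space $X$ the following are equivalent:
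\begin{itemize}
\item[(a)] $X$ contains an isomorphic copy of $c_0$;
\item[(b)] some fundamental and total normalized minimal system for $X$ has the CQP.
\end{itemize}
If $X$ has a basis, they are also equivalent to:
\begin{itemize}
\item[(c)] some normalized weakly null basis of $X$ has the CQP.
\end{itemize}
\end{maintheorem}

The difficult implication is (b)~$\Rightarrow$~(a). It comes from a dichotomy \cite[Theorem~6.1]{DOSZ}: inside every semi-normalized basic sequence with the CQP one finds, as a subsequence and up to equivalence, one of the two examples above. The proof in \cite{DOSZ}, which is the only one known to us, rests on four substantial results:
\begin{itemize}
\item Rosenthal's $\ell_1$ theorem \cite{R1};
\item Elton's dichotomy for weakly null sequences \cite{E,O};
\item Rosenthal's $c_0$ theorem, in its form for differences of semi-continuous functions \cite{R2};
\item a theorem on unconditional subsequences in $C(K)$ spaces \cite{DOSZ2}.
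\end{itemize}
The deduction can be shortened by quoting the analogue of Elton's dichotomy for weakly Cauchy sequences, due to Argyros and Gasparis \cite{AG}, but the difficulty then lies in the quoted theorems.

We prove the full dichotomy without any of these results. The CQP supplies, for each set $n_1<\dots<n_r$, nonzero integers $k_1,\dots,k_r$ for which $\sum k_je_{n_j}$ lies in a fixed ball. Our main point is that the quantifiers can be exchanged: along a subsequence, \textit{one} sequence $(k_j)$ works for \textit{all} sets of indices (Proposition~\ref{prop: universal}). Subtracting two such sums then gives the $c_0$ estimates.

The exchange takes two short lemmas, each adapting a familiar device. Lemma~\ref{lem: viable} is the rank argument for the determinacy of open games \cite{GS}, run along an ultrafilter. Lemma~\ref{lem: convex} discards one of finitely many pieces of a set by passing to a slice, as in the dentability arguments of Namioka and Bourgain; P\'erez and Raja \cite{PR} use this device in a different criterion for containing $c_0$. For weakly null sequences and coefficients equal to $1$, the dichotomy is close to a result of Johnson (see \cite{O}).

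Section~\ref{sec: CQP} contains the definitions and two preliminary observations. Sufficiency is proved in Section~\ref{sec: existence}, where the construction is that of \cite{DOSZ}, going back to Wojtaszczyk \cite{W}. The new proof of necessity is in Section~\ref{sec: c0}. Section~\ref{sec: NQP}, which is not needed for the Main Theorem, shows that the restriction on supports in the CQP cannot be dropped.

Besides the Hahn--Banach theorem, the proof of the Main Theorem quotes only the following textbook facts.
\begin{itemize}
\item[(F1)] (Kadec--Pe\l czy\'nski; \cite[Theorem~1.5.6]{AK}.) If a subset of the unit sphere of a Banach space contains no basic sequence, then its weak closure is weakly compact and does not contain $0$.
\item[(F2)] (Markushevich; \cite[1.f.3]{LT}.) Every separable Banach space has a fundamental and total minimal system.
\item[(F3)] (Sobczyk; \cite[2.f.5]{LT}.) Every copy of $c_0$ in a separable Banach space is complemented.
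\end{itemize}

All spaces are real. We write $[(e_i)]$ for the closed linear span of $(e_i)$, and $\conv A$ and $\cconv A$ for the convex hull and closed convex hull of $A$. A sequence is \textit{semi-normalized} if its norms are bounded and bounded away from zero. It is \textit{equivalent to the summing basis} if $\|\sum a_ie_i\|$ is equivalent to $\max_m|\sum_{i\le m}a_i|$ on finitely supported sequences $(a_i)$. In that case $[(e_i)]$ is isomorphic to $c$, and hence to $c_0$.

\section{The Coefficient Quantization Property}\label{sec: CQP}

A sequence $(e_i)$ in $X$ is a \textit{minimal system} if there are $e_i^*\in X^*$ with $e_i^*(e_j)=\delta_{ij}$. It is \textit{fundamental} if $[(e_i)]=X$, and \textit{total} if the $e_i^*$ separate the points of $X$.

\begin{definition}[\cite{DOSZ}]
Let $\varepsilon,\delta>0$. A sequence $(e_i)$ has the $(\varepsilon,\delta)$-\textit{CQP} if, for every finite $E\subset\mathbb N$ and all scalars $(a_i)_{i\in E}$, there are integers $(m_i)_{i\in E}$ with
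$$\Big\|\sum_{i\in E}(a_i-m_i\delta)e_i\Big\|\le\varepsilon.$$
It has the \textit{CQP} if this holds for some pair $(\varepsilon,\delta)$.
\end{definition}

The CQP clearly passes to subsequences. The first lemma therefore reduces necessity to the case of a basic sequence.

\begin{lemma}\label{lem: basic}
A normalized total minimal system $(e_i)$ has a basic subsequence.
\end{lemma}

\begin{proof}
Otherwise $(e_i)$ has a weak cluster point $x\ne0$, by (F1). But $e_j^*(x)=\lim_ie_j^*(e_i)=0$ for every $j$, contrary to totality.
\end{proof}

We shall use the CQP only to round the centre of a cube, a standard step in discrepancy theory (cf.\ \cite{LSV}).

\begin{lemma}\label{lem: odd}
Let $(e_i)$ be a semi-normalized basic sequence with the CQP. There are $C>0$ and a finite set $K\subset\mathbb Z\setminus\{0\}$ such that, for all $n_1<\dots<n_r$, one can choose $k_1,\dots,k_r\in K$ with
\begin{equation}\label{eq: walk}
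\Big\|\sum_{j=1}^sk_je_{n_j}\Big\|\le C\qquad(1\le s\le r).
\end{equation}
\end{lemma}

\begin{proof}
Apply the $(\varepsilon,\delta)$-CQP to $\frac\delta2\sum_{j=1}^re_{n_j}$ and multiply the error by $2/\delta$. This gives \textit{odd} integers $k_j$ with $\|\sum_{j=1}^rk_je_{n_j}\|\le2\varepsilon/\delta$. So \eqref{eq: walk} holds with $C=2B\varepsilon/\delta$, where $B$ is the basis constant, and it forces $|k_j|\le2C/\inf_i\|e_i\|$.
\end{proof}

\section{Existence of CQP Systems}\label{sec: existence}

\begin{theorem}[\cite{DOSZ}]\label{thm: existence}
If $X$ is separable and contains $c_0$, then $X$ has a normalized, weakly null, fundamental and total minimal system with the CQP. If $X$ has a basis, the system can be taken to be a basis.
\end{theorem}

\begin{proof}
By (F3), and since $c_0\oplus c_0$ is isomorphic to $c_0$, there is an isomorphism $T$ of $Y:=X\oplus_\infty c_0$ onto $X$. Using (F2), fix a normalized fundamental and total minimal system $(\phi_n)$ for $X$, and take it to be a basis if $X$ has one. List the unit vectors of $c_0$ lexicographically as $g_{n,j}$ ($n\ge1$, $1\le j\le2^n$), and define norm-one vectors of $Y$ by
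$$u_{n,0}:=\sum_{j=1}^{2^n}g_{n,j},\qquad u_{n,j}:=g_{n,j}+2^{-n}\phi_n\quad(1\le j\le2^n).$$
In the lexicographic order $(u_{n,j})$ is weakly null: its $X$-components tend to zero in norm, and its $c_0$-components are bounded and tend to zero coordinatewise.

For fixed $n$ we have
\begin{equation}\label{eq: block}
z:=\sum_{j=0}^{2^n}a_ju_{n,j}=\Big(2^{-n}\sum_{j=1}^{2^n}a_j\Big)\phi_n+\sum_{j=1}^{2^n}(a_0+a_j)g_{n,j}.
\end{equation}
Thus $a_0$ is the mean of the coefficients of the $g_{n,j}$ minus the coefficient of $\phi_n$. Hence $|a_0|\le2\|z\|$, and
$$\tfrac13\max_j|a_j|\le\|z\|\le2\max_j|a_j|.$$
So $(u_{n,j})_{j=0}^{2^n}$ is a basis, with constant at most $6$, of the space $Y_n$ spanned by $\phi_n,g_{n,1},\dots,g_{n,2^n}$. The spaces $Y_n$ span a dense subspace of $Y$. The projections
$$Q_n(x,b):=\phi_n^*(x)\phi_n+\sum_{j=1}^{2^n}b_{n,j}g_{n,j}$$
of $Y$ onto $Y_n$ separate points, and $Q_n$ vanishes on $Y_m$ for $m\ne n$. Therefore $(u_{n,j})$ is a fundamental and total minimal system. If $(\phi_n)$ is a basis, then $y=\sum_nQ_ny$ for all $y\in Y$, and $(u_{n,j})$ is a basis.

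Put $\delta_{n,j}:=1/\|Tu_{n,j}\|$, so that $\delta_{n,j}\le\Delta:=\|T^{-1}\|$. The normalized vectors $e_{n,j}:=\delta_{n,j}Tu_{n,j}$ inherit the properties just established, and it remains to check the CQP. Write a finite combination of them as $T(\sum a_{n,j}u_{n,j})$. For each $n$ choose $d_{n,j}\in\delta_{n,j}\mathbb Z$, successively in $j$, so that the errors $r_{n,j}:=a_{n,j}-d_{n,j}$ satisfy
$$|r_{n,0}|\le\frac\Delta2,\qquad\Big|\sum_{j=1}^sr_{n,j}\Big|\le\frac\Delta2\quad(1\le s\le2^n).$$
We can take $d_{n,j}=0$ whenever $a_{n,j}=0$. Since $|r_{n,j}|\le\Delta$, formula \eqref{eq: block} gives
$$\Big\|\sum_{n,j}r_{n,j}u_{n,j}\Big\|\le\max\Big(\sum_n2^{-n}\frac\Delta2,\ \frac{3\Delta}2\Big)=\frac{3\Delta}2.$$
Each $d_{n,j}Tu_{n,j}$ is an integer multiple of $e_{n,j}$, so $(e_{n,j})$ has the $(\frac32\Delta\|T\|,1)$-CQP.
\end{proof}

\section{Containment of $c_0$}\label{sec: c0}

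We now prove the dichotomy of \cite[Theorem~6.1]{DOSZ}.

\begin{theorem}\label{thm: dichotomy}
If a semi-normalized basic sequence $(e_n)$ has the CQP, then one of its subsequences is equivalent either to the unit vector basis of $c_0$ or to the summing basis.
\end{theorem}

We first fix the setting for this section. Passing to a subsequence and working in its closed linear span $X$, we may assume that one of the following holds.
\begin{itemize}
\item[(I)] $(e_n)$ is weakly null. In this case put $f:=0\in X^*$ and $\theta:=0$.
\item[(II)] Some $f\in X^*$ satisfies $f(e_n)=1$ for all $n$. In this case put $\theta:=1$.
\end{itemize}
Indeed, if $(e_n)$ is not weakly null, then after passing to a subsequence there is a functional $h$ with $\sum|1-h(e_n)|<\infty$. The coordinate functionals $e_n^*$ are uniformly bounded, so we may take $f:=h+\sum(1-h(e_n))e_n^*$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. A statement holds for \textit{almost all} $n$ if the set of $n$ satisfying it belongs to $\mathcal U$. In both cases $f(e_n)=\theta$ for all $n$, and
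\begin{equation}\label{eq: correction}
\text{for each $g\in X^*$ there is $\lambda\in\mathbb R$ with }\lim_{\mathcal U}\,(g-\lambda f)(e_n)=0,
\end{equation}
namely $\lambda=\lim_{\mathcal U}g(e_n)$.

Take $C$ and $K$ from Lemma~\ref{lem: odd}, and let $S$ be the set of finite integer combinations of the $e_n$ of norm at most $C$. The set $f(S)$ is finite, being a bounded set of integers. For $G\subseteq S$, $k\in K$ and $\ell\in\mathbb Z$, put
$$G^k:=\{x\in G\colon x+ke_n\in G\text{ for almost all }n\},\qquad G_\ell:=\{x\in G\colon f(x)=\ell\}.$$
Call $G$ \textit{viable} if $G\neq\emptyset$ and $G=\bigcup_{k\in K}G^k$. In other words, at each point of $G$ we can name the next coefficient before seeing the next index, and almost always remain in $G$.

\begin{lemma}\label{lem: viable}
$S$ has a viable subset.
\end{lemma}

\begin{proof}
Suppose not. Since $K$ is finite and $\mathcal U$ is an ultrafilter, every nonempty $G\subseteq S$ then has a point $x$ such that $G\cap(x+Ke_n)=\emptyset$ for almost all $n$. Remove such a point from $S$, then such a point from what remains, and continue transfinitely until $S$ is exhausted. Let $\rho(x)$ be the ordinal stage at which $x$ is removed. For each $x\in S$, almost all $n$ satisfy
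\begin{equation}\label{eq: rank}
\rho(y)<\rho(x)\quad\text{for all }y\in S\cap(x+Ke_n).
\end{equation}

Let $F_0:=\{0\}$ and $n_0:=0$. Given the finite set $F_{r-1}\subseteq S$, choose $n_r>n_{r-1}$ satisfying \eqref{eq: rank} for every $x\in F_{r-1}$, and put $F_r:=S\cap(F_{r-1}+Ke_{n_r})$. Apply Lemma~\ref{lem: odd} to $n_1<\dots<n_r$. The successive sums in \eqref{eq: walk} lie in $F_1,\dots,F_r$, so $F_r\ne\emptyset$. By \eqref{eq: rank}, the ordinals $\max\rho(F_r)$ form an infinite strictly decreasing sequence, which is impossible.
\end{proof}

So far the coefficient depends on the point $x$. The next lemma shows that, up to convex combinations, it can be made to depend only on $f(x)$.

\begin{lemma}\label{lem: convex}
There are a viable set $G$ and a map $\kappa\colon f(G)\to K$ such that
$$G_\ell\subseteq\cconv\big(G_\ell\cap G^{\kappa(\ell)}\big)\qquad(\ell\in f(G)).$$
\end{lemma}

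\begin{proof}
Choose a viable $G$ for which the finite set
$$\tau(G):=\{(\ell,k)\in f(S)\times K\colon G_\ell\cap G^k\ne\emptyset\}$$
has as few elements as possible. Let $\ell\in f(G)$. By viability there is $\kappa(\ell)\in K$ such that $A:=G_\ell\cap G^{\kappa(\ell)}$ is nonempty.

Suppose that some $x\in G_\ell$ lies outside $\cconv A$. By the Hahn--Banach theorem there is $g\in X^*$ with $g(x)>\sup_Ag$. As $f$ is constant on $G_\ell$, this inequality is unaffected when a multiple of $f$ is subtracted from $g$. By \eqref{eq: correction} we may thus assume that $\lim_{\mathcal U}g(e_n)=0$. Consider the slice
$$H:=\{y\in G\colon g(y)>\sup\nolimits_Ag\},$$
which contains $x$. If $y\in H\cap G^k$, then for almost all $n$ we have both $y+ke_n\in G$ and $g(y+ke_n)>\sup_Ag$, so $y\in H^k$. Hence $H$ is viable. Now $\tau(H)\subseteq\tau(G)$ because $H\subseteq G$, and $(\ell,\kappa(\ell))\in\tau(G)\setminus\tau(H)$ because $H\cap A=\emptyset$. This contradicts the choice of $G$.
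\end{proof}

\begin{proposition}\label{prop: universal}
There are a subsequence $(y_i)$ of $(e_n)$ and a sequence $(k_j)$ in $K$, constant in case {\rm(I)}, such that
\begin{equation}\label{eq: universal}
\Big\|\sum_{j=1}^rk_jy_{i_j}\Big\|\le D:=2C+1\qquad\text{whenever }i_1<\dots<i_r.
\end{equation}
\end{proposition}

\begin{proof}
Take $G$ and $\kappa$ from Lemma~\ref{lem: convex}, fix $x_0\in G$, and define
$$\ell_0:=f(x_0),\qquad k_j:=\kappa(\ell_{j-1}),\qquad\ell_j:=\ell_{j-1}+\theta k_j\qquad(j\ge1).$$
The recursion stays in $f(G)$: the set $A_j:=G_{\ell_{j-1}}\cap G^{k_j}$ is nonempty, and each $z\in A_j$ satisfies $z+k_je_n\in G_{\ell_j}$ for almost all $n$. In case (I) every $k_j$ equals $\kappa(0)$.

Let $U_j:=\{x\in X\colon\dist(x,\conv G_{\ell_j})<1\}$. If $x\in U_{j-1}$, then Lemma~\ref{lem: convex} gives $z\in\conv A_j$ with $\|x-z\|<1$. Since $z$ is a convex combination of finitely many points of $A_j$, we have $z+k_je_n\in\conv G_{\ell_j}$ for almost all $n$. Thus
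\begin{equation}\label{eq: step}
x\in U_{j-1}\quad\Longrightarrow\quad x+k_je_n\in U_j\text{ for almost all }n.
\end{equation}

We now choose $(y_i)$ inductively so that
$$x_0+\sum_{j=1}^rk_jy_{i_j}\in U_r\qquad(r\ge0,\ i_1<\dots<i_r).$$
For $r=0$ this says that $x_0\in U_0$. Once $y_1,\dots,y_s$ have been chosen, only finitely many conditions are imposed on $y_{s+1}$, and by \eqref{eq: step} almost every $e_n$ meets them all. Finally, \eqref{eq: universal} holds because $\|x_0\|\le C$ and the points of $U_r$ have norm at most $C+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
Let $(y_i)$ and $(k_j)$ be as in Proposition~\ref{prop: universal}, and recall that $|k_j|\ge1$.

In case (I), \eqref{eq: universal} gives $\|\sum_{i\in F}y_i\|\le D$ for every finite $F$. Hence every finite sum $\sum\pm y_i$ has norm at most $2D$, and by convexity $\|\sum a_iy_i\|\le2D\max|a_i|$. The reverse estimate holds, up to a constant, for every semi-normalized basic sequence. So $(y_i)$ is equivalent to the unit vector basis of $c_0$.

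In case (II), let $g\in X^*$ with $\|g\|\le1$. Write $\{2j-1,2j\}=\{p_j,q_j\}$ in such a way that $k_jg(y_{p_j}-y_{q_j})\ge0$. Both $(p_j)$ and $(q_j)$ are increasing, so \eqref{eq: universal} gives
$$\sum_{j=1}^r|g(y_{2j-1}-y_{2j})|\le g\Big(\sum_{j=1}^rk_jy_{p_j}-\sum_{j=1}^rk_jy_{q_j}\Big)\le2D.$$
The same applies to the pairs $\{2j,2j+1\}$, whence $\sum_i|g(y_i-y_{i+1})|\le4D$. Given $y=\sum_{i=1}^ra_iy_i$, put $s_m:=a_1+\dots+a_m$. Summation by parts yields
$$\|y\|=\Big\|\sum_{m=1}^{r-1}s_m(y_m-y_{m+1})+s_ry_r\Big\|\le\big(4D+\sup_i\|y_i\|\big)\max_m|s_m|.$$
Conversely, $|s_m|=|f(\sum_{i\le m}a_iy_i)|\le B\|f\|\,\|y\|$, where $B$ is the basis constant. So $(y_i)$ is equivalent to the summing basis.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm: existence} gives (a)~$\Rightarrow$~(b) and, when $X$ has a basis, (a)~$\Rightarrow$~(c). A basis is a fundamental and total minimal system, so (c)~$\Rightarrow$~(b). Lemma~\ref{lem: basic} and Theorem~\ref{thm: dichotomy} give (b)~$\Rightarrow$~(a).
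\end{proof}

\section{A Remark on the Net Quantization Property}\label{sec: NQP}

In Lemma~\ref{lem: viable} it was essential that we could round inside a prescribed set of indices. Without this requirement one obtains the \textit{Net Quantization Property} (NQP) of \cite{DOSZ}, which amounts to asking that the finite integer combinations of $(e_i)$ form an $\varepsilon$-net for $X$ for some $\varepsilon>0$. It is asked in \cite[Section~5]{DOSZ} whether a space with an NQP basis must contain $c_0$. The spaces of Bourgain and Delbaen \cite{BD} show that it need not. (Nets in these spaces were studied for another purpose by H\'ajek and Medina \cite{HM}.)

We use the construction in the form given by Argyros and Haydon \cite[Sections~3 and~4]{AH}: \textit{there is a basis $(d_n^*)$ of $\ell_1$, with $d_n^*(n)=1$ and $d_n^*(m)=0$ for $m>n$, whose biorthogonal sequence $(d_n)\subset\ell_\infty$ is a basis of a space $X$ not containing $c_0$.} Their hereditarily indecomposable space is an example.

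\begin{proposition}
The normalized basis $e_n:=d_n/\|d_n\|$ of $X$ has the NQP.
\end{proposition}

\begin{proof}
The vectors $d_1^*,\dots,d_N^*$ have the same span as the first $N$ unit vectors of $\ell_1$. Hence $d_n(m)=0$ for $m<n$ and $d_n(n)=1$, so that $0<e_n(n)\le1$. Let $(P_N)$ be the basis projections of $(d_n^*)$ and let $M:=\sup\|P_N\|$. If $z\in[(e_n)_{n\le N}]$, then $\langle h,z\rangle=\langle P_Nh,z\rangle$ for all $h\in\ell_1$, and therefore $\|z\|\le M\max_{m\le N}|z(m)|$.

Given $x\in[(e_n)_{n\le N}]$, choose integers $k_1,\dots,k_N$ successively so that
$$\Big|x(m)-\sum_{n\le m}k_ne_n(m)\Big|\le\frac12\qquad(1\le m\le N).$$
Then $\|x-\sum_{n\le N}k_ne_n\|\le M/2$. Such vectors $x$ are dense in $X$, so the integer combinations form an $M$-net.
\end{proof}

\end{document}
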